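\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\PU}{\textup{PU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Keum's theorem on quotients of fake projective planes]
{A short proof of Keum's theorem on quotients of fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keum described the quotient of a fake projective plane by a group of
order $3$ or $7$, together with its minimal resolution.

We give a short proof of his theorem. For order $7$, one application of
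the Hodge index theorem shows that the canonical class of the resolution
is nef. This replaces a computation of the Picard lattice and a computer
search for $(-1)$-curves. We also dispense with the holomorphic Lefschetz
formula and the orbifold Bogomolov--Miyaoka--Yau inequality.
\end{abstract}
\maketitle

\section{Introduction}

A {\it fake projective plane} is a smooth compact complex surface, other
than $\bbC\bbP^2$, whose Betti numbers are $1,0,1,0,1$. The first example
is due to Mumford \cite{Mum}. All such surfaces are quotients of the
complex ball, and the lattices which occur were determined by Prasad and
Yeung \cite{PY} and by Cartwright and Steger \cite{CS}.

The subject of this note is the following result of Keum
\cite[Theorem 1.1]{K}.

\begin{theorem}[Keum]\label{main}
Suppose that $X$ is a fake projective plane and $G$ is a subgroup of
$\Aut(X)$ of order $p$. Denote by $\nu:Y\to Z$ the minimal resolution of
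$Z=X/G$.
\begin{enumerate}
\item[(1)] For $p=3$, the singular locus of $Z$ consists of three points
of type $\frac13(1,2)$. The surface $Y$ is minimal and of general type,
with $K_Y^2=3$ and $p_g=0$.
\item[(2)] For $p=7$, the singular locus of $Z$ consists of three points
of type $\frac17(1,3)$. The surface $Y$ is minimal and elliptic, of
Kodaira dimension $1$. It has exactly two multiple fibres, whose
multiplicities are $(2,3)$, $(2,4)$ or $(3,3)$.
\end{enumerate}
\end{theorem}

The proof in \cite{K} excludes fixed curves by the orbifold
Bogomolov--Miyaoka--Yau inequality and lists the possible singularities by
the holomorphic Lefschetz formula. One configuration is then removed by an
arithmetic lemma communicated by Steger. The longest part is the
minimality of $Y$ for $p=7$ \cite[Lemmas 4.7--4.11]{K}. It requires a lower
bound for the Kodaira dimension, an explicit basis of the rank $10$ Picard
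lattice, and a computer-aided analysis of two systems of nine inequalities.

Two other approaches to the surface $Y$ are known to us. For one explicit
lattice, D\v{z}ambi\'c \cite{Dz} studies the plurigenera of $Y$ through
Hirzebruch's dimension formula for automorphic forms. Recently Chen
\cite{Ch} has treated symplectic actions of prime order. His information
on minimality and Kodaira dimension comes from a classification of
invariant pseudoholomorphic curves, produced by Taubes' theory.

Our main step is Lemma \ref{nef}, which proves directly that $K_Y$ is nef.
By the Cauchy--Schwarz inequality, a curve meeting $K_Y$ negatively would
give a curve of canonical degree at most $1$ on $X$, where every curve has
canonical degree at least $3$. Minimality and the Kodaira dimension follow
together, with no need for the Picard lattice, plurigenera or auxiliary
curves. The singularities are read off from Noether's formula when $p=3$,
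and from the rationality of one trace when $p=7$. No discrepancy has to be
computed.

Part (1) uses no arithmetic. Part (2) still depends on \cite{PY}, through
exactly the fact used in \cite[Lemma 4.3]{K}: the field of definition of
the lattice does not contain $\cos(2\pi/7)$. The idea of comparing a trace
with this field is Steger's. We apply it to all local weights at once,
which makes the holomorphic Lefschetz formula unnecessary.

Three further ingredients are borrowed. Fixed curves are excluded by the
classical proportionality for totally geodesic curves (see \cite{BHH}, and
compare \cite[\S5]{KK}), whose proof we include. Splitting a curve class
into a multiple of $\nu^*K_Z$ and an orthogonal part is a standard device
(compare \cite[\S4]{HK}). The final count of multiple fibres is Keum's
argument, slightly rearranged.

\bigskip
{\bf Notation}

\medskip\noindent
$\sim$ : numerical equivalence of $\bbQ$-divisors.\\
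$e$, $p_g$, $q$ : topological Euler number, geometric genus, irregularity.\\
$B$ : the ball $|z_1|^2+|z_2|^2<1$, on which $\PU(2,1)=\Aut(B)$ acts
through the homogeneous coordinates $(z_1:z_2:1)$.\\
$\zeta$ : the root of unity $\exp(2\pi i/p)$.\\
$\frac1p(1,a)$ : the singularity
$\bbC^2/\langle{\rm diag}(\zeta,\zeta^a)\rangle$.\\
$(-n)$-curve : a curve isomorphic to $\bbP^1$ whose square is $-n$.

\section{Preliminary Results}

Besides the general theory of surfaces, for which we refer to \cite{BHPV},
we quote two results.

\begin{theorem}[\cite{Yau}; see also \cite{BHPV}]\label{ball}
A fake projective plane $X$ has ample canonical class, $K_X^2=9$ and
$p_g=q=0$. It is isomorphic to $B/\Pi$ for a torsion-free cocompact
lattice $\Pi\subset\PU(2,1)$.
\end{theorem}

\begin{theorem}[Prasad--Yeung]\label{field}
For $\Pi$ as above, there are a field $k\subset\bbR$ with $[k:\bbQ]\le2$
and a $k$-form $\mathbf G$ of $\PU(2,1)$ such that every subgroup
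$\Gamma\subset\PU(2,1)$ containing $\Pi$ with finite index lies in
$\mathbf G(k)$. In particular, $\tr\Ad(\gamma)\in k$ for all
$\gamma\in\Gamma$.
\end{theorem}

See \cite[1.3, 1.5, 1.6 and 8.2]{PY}, in the numbering of the revised
version. The inclusion $\Gamma\subset\mathbf G(k)$ is a general property
of arithmetic subgroups of adjoint groups \cite[Proposition 1.2]{BP}.
Theorem \ref{field} enters only in Lemma \ref{type}.

From now on $X=B/\Pi$ is a fake projective plane,
$G=\langle\sigma\rangle\subset\Aut(X)$ has prime order $p$, and
$\pi:X\to Z$ and $\nu:Y\to Z$ are the quotient map and the minimal
resolution. Given a fixed point $x$ of $\sigma$, we may arrange that
$0\in B$ lies over $x$. The lift $\tilde\sigma$ of $\sigma$ fixing $0$ has
order $p$, normalizes $\Pi$, and belongs to the stabilizer ${\rm U}(2)$ of
$0$. After a unitary change of coordinates it is diagonal.

\begin{lemma}\label{degree}
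Every nonzero effective divisor $C$ on $X$ satisfies $C^2\ge1$ and
$K_X\cdot C\ge3$.
\end{lemma}

\begin{proof}
Ampleness gives $K_X\cdot C>0$, and $b_2(X)=1$ gives
$(K_X\cdot C)^2=9C^2$. So the integer $C^2$ is positive, and both claims
follow.
\end{proof}

\begin{lemma}\label{fixed}
The automorphism $\sigma$ has exactly three fixed points.
\end{lemma}

\begin{proof}
The fixed locus is smooth. Suppose that one of its components is a curve
$C$, with normal bundle $N$. Taking $x\in C$, we may assume that
$\tilde\sigma$ fixes the disc $\Delta=\{z_2=0\}$ pointwise. Then $\Delta$
is a connected component of the preimage of $C$, so $C$ is the quotient of
$\Delta$ by its stabilizer in $\Pi$. An element of $\PU(2,1)$ preserving
$\Delta$ has the form
$$(z_1,z_2)\mapsto\Big(\frac{\alpha z_1+\beta}{\gamma z_1+\delta},\,
\frac{\epsilon z_2}{\gamma z_1+\delta}\Big),\qquad
\alpha\delta-\beta\gamma=1,\quad|\epsilon|=1.$$
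Along $\Delta$ it multiplies tangent vectors by $(\gamma z_1+\delta)^{-2}$
and normal vectors by $\epsilon(\gamma z_1+\delta)^{-1}$. Hence
$K_C\otimes N^{\otimes2}$ has the constant factors of automorphy
$\epsilon^2$, and its degree is $0$. By adjunction this degree is
$K_X\cdot C+3C^2$, contrary to Lemma \ref{degree}.

The fixed points are therefore isolated, each of index $1$. Since $\sigma$
preserves $K_X$, it acts trivially on $H^*(X,\bbQ)$. By the topological
Lefschetz formula there are $e(X)=3$ fixed points.
\end{proof}

Thus $Z$ has three singular points, all cyclic quotient singularities.
Each is rational and is resolved by a chain of smooth rational curves of
square at most $-2$ \cite[III.5]{BHPV}. Write
$$H=\nu^*K_Z,\qquad K_Y\sim H-D,$$
where the $\bbQ$-divisor $D$ is supported on the exceptional curves. These
curves are orthogonal to $H$ and have negative definite intersection
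matrix.

\begin{proposition}\label{inv}
Let $s$ be the number of exceptional curves of $\nu$.
\begin{enumerate}
\item[(1)] $H$ is nef, and $H^2=K_Y\cdot H=9/p$.
\item[(2)] $p_g(Y)=q(Y)=0$.
\item[(3)] $K_Y^2=9/p+D^2=9-s$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $\pi$ is \'etale outside a finite set, $K_X\sim\pi^*K_Z$. Together with
$H\cdot D=0$, this gives (1) and the first equality of (3). The
singularities being rational, we have
$H^i(Y,\calO_Y)=H^i(Z,\calO_Z)=H^i(X,\calO_X)^G$, whence (2). Finally,
$H^*(Z,\bbQ)=H^*(X,\bbQ)^G$ shows that $e(Z)=3$. So $e(Y)=3+s$, and
Noether's formula reads $K_Y^2=12-e(Y)=9-s$.
\end{proof}

\section{The Case $p=3$}

Part (1) of Theorem \ref{main} is the following statement.

\begin{proposition}\label{three}
If $p=3$, all three singular points of $Z$ have type $\frac13(1,2)$, and
$Y$ is minimal of general type with $K_Y^2=3$ and $p_g=0$.
\end{proposition}

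\begin{proof}
A point of type $\frac13(1,1)$ is resolved by one curve, and a point of
type $\frac13(1,2)$ by two. If $t$ of the three points have the first
type, then $s=6-t$, and Proposition \ref{inv}(3) becomes
$$K_Y^2=3+D^2=3+t.$$
Negative definiteness forces $t=0$ and $D=0$. Hence $K_Y\sim H$ is nef
with square $3$, so $Y$ is minimal of general type. The vanishing of $p_g$
is Proposition \ref{inv}(2).
\end{proof}

\section{The Case $p=7$}

Throughout this section $p=7$. It remains to establish part (2) of Theorem
\ref{main}.

\begin{proposition}\label{seven}
All three singular points of $Z$ have type $\frac17(1,3)$. The surface $Y$
is minimal of Kodaira dimension $1$, and its elliptic fibration has exactly
two multiple fibres, of multiplicities $(2,3)$, $(2,4)$ or $(3,3)$.
\end{proposition}

We begin with two lemmas.

\begin{lemma}\label{type}
Each singular point of $Z$ has type $\frac17(1,3)$. Consequently $Y$
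contains a $(-3)$-curve, $K_Y^2=0$ and $D^2=-\frac97$.
\end{lemma}

\begin{proof}
Given a fixed point, choose the generator $\sigma$ so that $\tilde\sigma$
is represented by the matrix ${\rm diag}(\zeta,\zeta^a,1)$ with
$1\le a\le6$. Its trace on the complexified Lie algebra
$\mathfrak{sl}_3(\bbC)$ is
\begin{equation}\label{trace}
\tr\Ad(\tilde\sigma)=2+\zeta+\zeta^{-1}+\zeta^a+\zeta^{-a}
+\zeta^{a-1}+\zeta^{1-a}.
\end{equation}
This number lies in the cubic field $\bbQ(\zeta+\zeta^{-1})$. It also lies
in $k$, by Theorem \ref{field} applied to the group
$\langle\Pi,\tilde\sigma\rangle$, in which $\Pi$ has index $7$. Since
$[k:\bbQ]\le2$, it is rational.

Up to a scalar, the only $\bbQ$-linear relation among
$1,\zeta,\dots,\zeta^6$ is that their sum vanishes. So
$\zeta,\dots,\zeta^6$ occur equally often in \eqref{trace}, and
$\pm1,\pm a,\pm(a-1)$ must be the six nonzero residues modulo $7$. This
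leaves $a=3$ and $a=5$. As $3\cdot5\equiv1\pmod 7$, exchanging the
coordinates identifies $\frac17(1,5)$ with $\frac17(1,3)$.

The resolution of $\frac17(1,3)$ is a chain of three curves with squares
$-3,-2,-2$. Thus $s=9$, and Proposition \ref{inv}(3) gives the values of
$K_Y^2$ and $D^2$.
\end{proof}

\begin{lemma}\label{nef}
The divisor $K_Y$ is nef.
\end{lemma}

\begin{proof}
Suppose that $E$ is an irreducible curve with $K_Y\cdot E\le-1$.
Adjunction gives $E^2\ge-2-K_Y\cdot E\ge-1$, so $\nu$ does not contract
$E$. Put $h=H\cdot E$. The reduced curve $C=\pi^{-1}(\nu(E))$ satisfies
$\pi_*C=7\,\nu(E)$. By the projection formula and Lemma \ref{degree},
\begin{equation}\label{lower}
7h=K_X\cdot C\ge3.
\end{equation}
Since $H^2=\frac97$, the class $E'=E-\frac{7h}{9}H$ is orthogonal to $H$,
as is $D$. We have
$$-E'^2=\tfrac79h^2-E^2\le\tfrac79h^2+1,\qquad
D\cdot E'=(H-K_Y)\cdot E\ge h+1.$$
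By the Hodge index theorem the intersection form is negative definite on
$H^\perp$. The Cauchy--Schwarz inequality therefore yields
$$(h+1)^2\le(D\cdot E')^2\le(-D^2)(-E'^2)
\le\tfrac97\big(\tfrac79h^2+1\big)=h^2+\tfrac97.$$
This says that $7h\le1$, contradicting \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{seven}]
The singularities were found in Lemma \ref{type}. The class $K_Y$ is nef
and has square $0$, and it is not numerically trivial because
$K_Y\cdot H=\frac97$. By the classification of surfaces
\cite[Chapter VI]{BHPV}, $Y$ is minimal of Kodaira dimension $1$ and
carries an elliptic fibration $f$. The base is $\bbP^1$, since $q(Y)=0$.

Let $F$ be a general fibre and $m_1F_1,\dots,m_rF_r$ the multiple fibres,
with $2\le m_1\le\dots\le m_r$. As $\chi(\calO_Y)=1$, the canonical bundle
formula \cite[V.12]{BHPV} is
$$K_Y\sim\Big(-1+\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)\Big)F.$$
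Take a $(-3)$-curve $A$ and put $n=F\cdot A$. From $K_Y\cdot A=1$ we get
$n>0$ and
\begin{equation}\label{sum}
\sum_{i=1}^r\Big(n-\frac n{m_i}\Big)=n+1.
\end{equation}
The map $f|_A:A\to\bbP^1$ has degree $n$. Its fibre over $f(F_i)$ has at
most $F_i\cdot A=n/m_i$ points; in particular $m_i\le n$. By the
Riemann--Hurwitz formula the left side of \eqref{sum} is at most $2n-2$,
so $n\ge3$.

Each term of the sum in \eqref{sum} lies in the interval $[n/2,\,n)$,
while $n<n+1<3n/2$. Hence $r=2$, and \eqref{sum} becomes
$$\frac1{m_1}+\frac1{m_2}+\frac1n=1,\qquad 2\le m_1\le m_2\le n.$$
The solutions are $(m_1,m_2,n)=(2,3,6)$, $(2,4,4)$ and $(3,3,3)$. This
proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\end{document}
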